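\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\Large\bf STATIC SPHERICALLY SYMMETRIC STARS IN THE RTG AND THEIR LIMIT AT VANISHING GRAVITON MASS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that a general-relativistic fluid star of finite radius, however compact, is the uniform limit of exact regular solutions of the RTG equations as the graviton mass tends to zero. The causality principle is shown to hold automatically for regular stationary fields whose source obeys the null energy condition. The external field has two Yukawa amplitudes, and the leading term of the second one is found in closed form. The known numerical solution with no general-relativistic limit is the one in which this amplitude is set to zero. Its anomalies are derived analytically, and the lower bounds on the graviton mass inferred from them are shown not to apply.
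\end{abstract}

In the Relativistic Theory of Gravity (RTG) a massive tensor field on the Minkowski background $\gamma_{\mu\nu}$ generates an effective metric $g_{\mu\nu}$. In Galilean coordinates, with signature $(+---)$ and $G=c=1$, this metric obeys \cite{logunov,fms}
\begin{equation}\label{rtg}
R_{\mu\nu}-\frac{m^2}{2}(g_{\mu\nu}-\gamma_{\mu\nu})=8\pi\Big(T_{\mu\nu}-\frac12 g_{\mu\nu}T\Big),\qquad
\partial_\mu(\sqrt{-g}\,g^{\mu\nu})=0,
\end{equation}
where $m=1/r_0=m_g/\hbar$ and $m_g$ is the graviton mass.

For a static fluid ball with density $\rho$ and pressure $p$ we write
$$ds^2=U\,dt^2-V\,dr^2-W^2d\Omega^2,\qquad N=\sqrt U,\qquad w=W/r .$$
A dot denotes $V^{-1/2}d/dr$, and the mass function $\mu$ is defined by $\dot W^2=1-2\mu/W$. Where $\dot W>0$, equations (\ref{rtg}) reduce to hydrostatic equilibrium and
\begin{equation}\label{tov}
\frac{d\mu}{dW}=4\pi W^2(\rho+\rho_g),\quad
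\frac{d\ln N}{dW}=\frac{\mu+4\pi W^3(p+p_g)}{W^2\dot W^2},\quad
(NW^2\dot r)^{\displaystyle\cdot}=2Nr,
\end{equation}
where
\begin{equation}\label{eff}
8\pi(\rho_g+p_g)=-\frac{m^2}{2}\Big(\frac1U-\frac1V\Big),\qquad
8\pi(\rho_g-p_g)=-m^2\Big(1-\frac1{w^2}\Big).
\end{equation}
The angular equation follows from the Bianchi identity. We shall also use the $00$ component of (\ref{rtg}),
\begin{equation}\label{lapse}
(W^2\dot N)^{\displaystyle\cdot}=W^2N\Big[4\pi(\rho+3p)+\frac{m^2}{2}(1-N^{-2})\Big].
\end{equation}

Godizov \cite{godizov} integrated the vacuum equations numerically inwards from infinity. His solution has no general-relativistic limit and violates causality inside a radius that grows with $r_0$. From it he inferred lower bounds on $m_g$ that contradict the cosmological upper bound. On the other hand, the approximate and numerical external solutions of \cite{lm,bg} stay close to the Schwarzschild solution between the gravitational radius and $r_0$, and regular stars were computed numerically in \cite{ads}. I know of no proof that such stars exist or have an Einstein limit.

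The purpose of this note is to settle the question for solutions subject to two conditions.
\begin{enumerate}
\item The field vanishes at infinity: $U,\,V,\,W/r,\,dW/dr\to1$ as $r\to\infty$.
\item The field is regular in the whole space: in Galilean coordinates $g_{\mu\nu}\in C^{1,1}_{\rm loc}$, $g_{00}>0$ and $g^{00}>0$.
\end{enumerate}

We begin with what condition 1 alone allows. Put $x=mr$, $D=r\,d/dr$ and
$$u=\tfrac12\ln\frac VU+2\ln w,\quad v=\tfrac12\ln\frac UV+2\ln w,\quad k=\frac V{w^2},\quad q=D\ln W.$$
The vacuum equations (system (2) of \cite{godizov}) become
\begin{equation}\label{first}
\begin{aligned}
Du&=4(q-1)-2(k-1),\qquad Dv=2(k-1),\\
Dq&=k+q-2kq+\tfrac12x^2k(w^2-1),\\
Dk&=\frac kq\Big[k+q^2+2q-4kq+\tfrac12x^2k(w^2-1)-\tfrac14x^2(e^{u-v}-1)\Big],
\end{aligned}
\end{equation}
with $w^2=e^{(u+v)/2}$. The vector $z=(u,v,Du,Dv)$ determines $U,V,w$, and condition 1 means $z\to0$. Separating the linear terms gives
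\begin{equation}\label{second}
(D^2+D-x^2)u=f_1,\qquad (D^2+3D-x^2)v=f_3 .
\end{equation}
Here $f_n=P_n(z)+x^2Q_n(z)$. The functions $P_n,Q_n$ are analytic and vanish to second order at $z=0$. Moreover $P_n$ depends only on $Du,Dv$, and $Q_n=0$ when $u=v=0$. Setting $k=1$, $v=0$ in (\ref{first}) and expanding, we find
\begin{equation}\label{f3}
f_3=\tfrac18\big[(Du)^2-x^2u^2\big]+O\big((1+x^2)\,|z|\,(|z|^2+|v|+|Dv|)\big).
\end{equation}
The operator $D^2+nD-x^2$ annihilates the functions
$$Y_1=\frac{e^{-x}}r,\quad I_1=\frac{\sinh x}x,\qquad
Y_3=\frac{(1+x)e^{-x}}{r^3},\quad I_3=\frac34\int_{-1}^1(1-t^2)e^{xt}dt .$$
They satisfy $r^n(Y_nDI_n-I_nDY_n)=n$ and, for $i=0,1$,
\begin{equation}\label{bounds}
0\le D^iI_n\le x^ie^x,\qquad |D^iY_n|\le K(1+x)^{i+(n-1)/2}r^{-n}e^{-x}.
\end{equation}
Throughout, $K$ denotes constants independent of $m$. We set
$$\|z\|=\sup_{r\ge1}\,re^{3x/4}|z|.$$

\begin{lemma}\label{asym}
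(a) For $m>0$ the vacuum solutions near infinity that satisfy condition 1 correspond one-to-one to the pairs $(C,B)\in\mathbb R^2$, through
$$u=2CY_1+O(e^{-5x/4}),\qquad v=BY_3+O(e^{-5x/4}).$$
(b) If $0<m\le1$ and a vacuum solution obeys $|z|\le\eta/r$ on $r\ge1$, with $\eta$ below an absolute constant, then $\|z\|\le K\eta$.
\end{lemma}

\begin{proof}
By (\ref{second}), the vector $Z=(u,v,u_x,v_x)$ obeys $Z_x=(A+E(x))Z$. Here $A$ is the matrix of the system $u_{xx}=u$, $v_{xx}=v$, and $|E|\le K(x^{-1}+|z|)$ for $x\ge1$ and small $z$. By the roughness of exponential dichotomies \cite[Lecture 4]{coppel}, there is an absolute $\delta>0$ such that, if $|E|\le\delta$ on $x\ge x_0$, every bounded solution satisfies
$$|Z(x)|\le K|Z(x_0)|\,e^{-7(x-x_0)/8}.$$
In case (b) we can take $x_0$ to be an absolute constant. Then $|Z(x_0)|\le K\eta m=K\eta x/r$, and (b) follows.

In case (a) we get $z=O(xe^{-7x/8})$. Variation of constants gives
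\begin{equation}\label{volt}
y=cY_n+\frac1n\Big[Y_n\int_r^\infty I_nf_ns^{n-1}ds-I_n\int_r^\infty Y_nf_ns^{n-1}ds\Big]
\end{equation}
for $(y,n,c)=(u,1,2C)$ and $(v,3,B)$. Since $f_n$ is quadratically small, for any given $C,B$ the right side is a contraction in the norm $\sup e^{3x/4}|z|$ on a sufficiently distant half-line. This gives existence, uniqueness and the remainder.
\end{proof}

Up to exponentially smaller terms, therefore,
\begin{gather*}
U=1-\Big(C+\frac{m^2B}2\Big)\frac{e^{-x}}r,\qquad
W=r+\frac C2e^{-x}+B\,\frac{1+x}{4r^2}e^{-x},\\
V=1+C\frac{e^{-x}}r-B\,\frac{2+2x+x^2}{2r^3}e^{-x}.
\end{gather*}
The presence of two Yukawa modes, of spin 2 and spin 0, is familiar from the linearized theory \cite{bg}. The asymptotics taken in \cite{godizov} to be the only possible one is the special case $B=0$. Both amplitudes must in fact be determined from condition 2.

We describe the matter by functions $\rho(h)$, $p(h)$ of the enthalpy $h\in[0,h_c]$, with $dp/dh=\rho+p$ and $p(0)=0$. The density is nonnegative, bounded and piecewise continuous, and it is positive and smooth near the central value $h_c$. Equilibrium means $h=h_c-\ln(N/N(0))$. The matter fills the ball bounded by the first zero of $h$.

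We assume that for $m=0$ these data give a regular star ($2\mu<W$) of finite radius and mass $M=r_g/2$, which we call the Einstein star. Its harmonic radius is the solution of the last equation in (\ref{tov}) that is regular at the centre. This solution is positive and increasing. Outside the star it is a combination of $W-M$ and a Legendre function of order $W^{-2}$ (see \cite{ads}). We can thus normalize $N\to1$ and $r/W\to1$ at infinity. The resulting functions, marked by the subscript $E$, obey
\begin{equation}\label{einst}
|z_E|+|Dz_E|=O(1/r),\qquad u_E=2r_g/r+O(r^{-2}).
\end{equation}

The results involve the number
$$\sigma=\frac{5\ln3-4}{8}=0.1866\ldots$$

\begin{theorem}\label{star}
For all sufficiently small $m>0$ there is a solution of (\ref{rtg}) that satisfies conditions 1 and 2 and has the same equation of state and central enthalpy as the Einstein star. It has the following properties.
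\begin{enumerate}
\item $\sup_{r>0}\big(|U-U_E|+|V-V_E|+|w-w_E|\big)=O(m)$. The areal radius of the star and the profile $p(W)$ differ from their Einstein values by $O(m^2)$.
\item $C=r_g+O(\sqrt m)$ and $B=-\sigma C^2r_0+O(\ln r_0)$.
\item $U<V$ and $U<w^2$ everywhere, and $V$ decreases outside a ball whose radius does not depend on $m$.
\item If $p\le\rho$, there is a constant $K_0$, independent of $m$, such that it is the only such solution with $U(0)\ge K_0m^2$.
\end{enumerate}
\end{theorem}

No weak-field assumption is made, and the leading term of $B$ does not depend on the structure of the star.

The next theorem needs neither spherical symmetry nor small $m$. In the RTG the causality principle is imposed as an additional condition on solutions \cite{causal}. In linearized general relativity it follows from the null energy condition, as shown by Visser, Bassett and Liberati \cite{vbl}, who left the strong-field case open.

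\begin{theorem}\label{cone}
Let $m\ge0$, and let $g_{\mu\nu}$ be a time-independent solution of (\ref{rtg}) that satisfies condition 2 and tends to $\gamma_{\mu\nu}$ at spatial infinity. Suppose that $T(L,L)\ge0$ for all $g$-null vectors $L$. Then every $g$-causal vector is $\gamma$-causal. If $T(L,L)>0$ for all null $L\neq0$ on some open set, then every $g$-causal vector, at every point, is $\gamma$-timelike.
\end{theorem}

The last theorem proves the features observed in \cite{godizov} for small $r_g/r_0$ and gives their exact scales.

\begin{theorem}\label{god}
As $r_g/r_0\to0$, the vacuum solution with $C=r_g$, $B=0$ behaves as follows.
\begin{enumerate}
\item It extends to $0\le r<\infty$ with smooth positive $U,V,W$. At every fixed $r/r_g$,
$$U\to1,\qquad V\to\tfrac19,\qquad W\sim W_0=(\sigma r_g^2r_0/4)^{1/3}.$$
\item $U>V$ for $r<(1-o(1))r_1$ and $U<V$ for $r>(1+o(1))r_1$, where
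$$r_1=\sqrt{\sigma r_gr_0/2}\approx0.305\sqrt{r_gr_0}.$$
\item $V$ increases for $r<(1-o(1))r_2$ and decreases for $r>(1+o(1))r_2$, where
$$r_2=\sqrt{3\sigma r_gr_0}\approx0.748\sqrt{r_gr_0}.$$
\end{enumerate}
\end{theorem}

We prove Theorem \ref{cone} first, by Bochner's method.

\begin{proof}[Proof of Theorem \ref{cone}]
For a constant covector $\xi$ put $X^\mu=g^{\mu\nu}\xi_\nu$, $f=g(X,X)=\xi(X)$ and $H_{\mu\nu}=\nabla_\mu\xi_\nu$. Then $\partial_\mu f=2H_{\mu\nu}X^\nu$. In harmonic coordinates \cite{fock}
$$R^{\mu\nu}=\tfrac12g^{\alpha\beta}\partial_\alpha\partial_\beta g^{\mu\nu}-g^{\alpha\kappa}g^{\beta\lambda}\Gamma^\mu_{\alpha\beta}\Gamma^\nu_{\kappa\lambda}.$$
Hence (\ref{rtg}) gives, almost everywhere,
\begin{equation}\label{boch}
\tfrac12g^{ij}\partial_i\partial_jf=H_{\mu\nu}H^{\mu\nu}+8\pi\big(T(X,X)-\tfrac12fT\big)+\frac{m^2}2\big(f-\gamma(X,X)\big).
\end{equation}
The matrix $-g^{ij}$ is positive definite because $g_{00}>0$.

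Let $\xi=(1,\vec n)$ with $|\vec n|\le1$, and suppose that $f\ge0$ everywhere. We estimate the right side of (\ref{boch}) on a compact set. Write $X=X^0e_0+X^1e_1$, where $e_0$ is the unit vector along $\partial_t$, $e_1$ is a unit vector orthogonal to it, and $X^1\ge0$. Since $X^0=g_{00}^{-1/2}$, the null vector $L=X^0(e_0+e_1)$ differs from $X$ by $O(f)$. Therefore
$$T(X,X)\ge-Kf,\qquad H(L,\cdot)=O(f+|\partial f|).$$
In a null frame $L,L',e_2,e_3$, the square $H_{\mu\nu}H^{\mu\nu}$ equals $\sum_{A,A'=2,3}H_{AA'}^2$ plus terms that each contain a factor $H(L,\cdot)$. Finally, $\xi$ annihilates $X-f\partial_t$, so this vector is not $\gamma$-timelike, and $\gamma(X,X)\le Kf$. Altogether,
$$-g^{ij}\partial_i\partial_jf\le K(f+|\partial f|).$$
By the strong maximum principle for $W^{2,3}_{\rm loc}$ functions \cite[Theorem 9.6]{gt}, either $f>0$ everywhere or $f\equiv0$.

Now consider the set of $\vec n$ in the open unit ball for which $\inf f>0$. It is open, and it contains $\vec n=0$ because $g^{00}>0$. It is also closed in the ball, by the alternative just proved, since $f\to1-|\vec n|^2>0$ at infinity. So every $\gamma$-timelike covector is $g$-timelike and cannot annihilate a $g$-causal vector. Every $\gamma$-spacelike vector is annihilated by some $\gamma$-timelike covector, and the first assertion follows.

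For $|\vec n|=1$ we have $f\ge0$ by continuity. If $f\equiv0$, the three terms on the right of (\ref{boch}) are nonnegative and their sum is zero, so $T(X,X)=0$. This is excluded under the last hypothesis. Then every $\gamma$-causal covector is $g$-timelike, which is the second assertion.
\end{proof}

For Theorems \ref{star} and \ref{god} we need estimates of the external solution that are uniform in $m$. A reference radius is taken as the unit of length.

\begin{lemma}\label{ext}
There are absolute constants $\eta_0,\eta_1>0$ with the following property. Let $0\le m\le1$, $\zeta\in\mathbb R^2$ and $\eta=|\zeta|\le\eta_0$. Then (\ref{second}) has exactly one solution $z_m$ on $r\ge1$ with $(Du,Dv)(1)=\zeta$ and $\|z_m\|\le\eta_1$. It vanishes for $\zeta=0$, is Lipschitz in $\zeta$ in the norm $\|\cdot\|$ with an absolute constant, and satisfies
\begin{equation}\label{cont}
\sup_{r\ge1}|z_m-z_0|\le Km\eta .
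\end{equation}
For $m>0$ there is a number $b$ such that
\begin{gather}
2C=-\zeta_1+O(m\eta+\eta^2),\qquad 3b=-\zeta_2+O(m\eta+\eta^2),\label{ab}\\
|D^i(u-2CY_1)|+|D^i(v-bY_3)|\le K\eta^2(1+x)^ir^{-2}e^{-x},\quad i=0,1,2,\label{err}\\
B=b-\sigma C^2/m+O\big(\eta^2\ln(2/m)\big).\label{B}
\end{gather}
\end{lemma}

\begin{proof}
Define
$$G_nf=-\frac1n\Big[Y_n\int_1^rI_nfs^{n-1}ds+I_n\int_r^\infty Y_nfs^{n-1}ds\Big].$$
If $|f|\le r^{-2}e^{-5x/4}$, then (\ref{bounds}) gives, for $i=0,1$,
\begin{equation}\label{green}
|D^iG_1f|\le K(1+x)^ir^{-1}e^{-x},\qquad |D^iG_3f|\le K(1+x)^ir^{-2}e^{-x}.
\end{equation}
For the second bound we used $\int_0^re^{-ms/4}ds\le Kr/(1+x)$. Also, for small norms,
$$|f_n(z)-f_n(\tilde z)|\le K(\|z\|+\|\tilde z\|)\,\|z-\tilde z\|\,r^{-2}e^{-5x/4}.$$
A solution of small norm is the same thing as a fixed point of
$$u=aY_1+G_1f_1,\qquad v=bY_3+G_3f_3,$$
where $a$ and $b$ are determined by $(Du,Dv)(1)=\zeta$. They are well defined because
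$$DY_1(1)=-(1+m)e^{-m},\qquad DY_3(1)=-(3+3m+m^2)e^{-m}.$$
The map is a contraction of a small ball, uniformly in $m$. This gives existence, uniqueness, the Lipschitz bound and $\|z_m\|\le K\eta$.

To prove (\ref{cont}), let $\Delta=\sup|z_m-z_0|$, and let $y$ be the difference of the $u$ components ($n=1$) or of the $v$ components ($n=3$). Then $Dy(1)=0$, $y(\infty)=0$ and
$$|(D^2+nD)y|\le K\eta\,(\Delta/r+mxe^{-3x/4}).$$
One integration gives
$$|Dy|\le K\eta\,\big(\Delta r^{-1}\ln r+m\min(x,1/x)\big).$$
A second integration, from infinity, gives $\Delta\le K\eta(\Delta+m)$, and (\ref{cont}) follows.

Comparison with (\ref{volt}) shows that
$$2C=a-\int_1^\infty I_1f_1\,ds,\qquad B=b-\frac13\int_1^\infty I_3f_3s^2ds .$$
The first integral is $O(\eta^2)$, whence (\ref{ab}). For $i=0,1$, estimate (\ref{err}) follows from (\ref{volt}) for $u$ and from (\ref{green}) for $v$. The case $i=2$ then follows from (\ref{second}). Inserting (\ref{err}) into (\ref{f3}), we obtain
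$$f_3=\frac{C^2}{2r^2}(1+2x)e^{-2x}+O(\eta^2r^{-3}e^{-5x/4}).$$
The remainder contributes $O(\eta^2\ln(2/m))$ to $B$. The main term contributes $-C^2J/(6m)+O(\eta^2)$, where
\begin{align*}
J=\int_0^\infty(1+2x)e^{-2x}I_3\,dx
&=\frac34\int_{-1}^1(1-t^2)\Big[\frac1{2-t}+\frac2{(2-t)^2}\Big]dt\\
&=\frac34(5\ln3-4)=6\sigma .
\end{align*}
This is (\ref{B}).
\end{proof}

We have $\ln(V/U)=u-v$ and $D\ln V=D^2v/(2k)+(Du+Dv)/2$, while
$$(D^2+D)Y_3=(6+6x+3x^2+x^3)r^{-3}e^{-x}.$$
So (\ref{err}) implies, uniformly on $r\ge1$,
\begin{equation}\label{signs}
\begin{aligned}
\ln\frac VU&=\frac{e^{-x}}r\Big[2C-\frac b{r^2}+O\Big(m\eta+\frac{\eta^2}r\Big)\Big],\\
D\ln V&=(1+x)\frac{e^{-x}}r\Big[-C+\frac{3b}{r^2}+O\Big(m\eta+\frac{\eta^2}r\Big)\Big].
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{star}]
Constants may now depend on the Einstein star.

\emph{Solutions with a regular centre.} Parametrize the central data by $N(0)=e^\alpha N_E(0)$ and $w(0)=e^{-\beta}w_E(0)$, and put $\bar N=e^{-\alpha}N$, $\bar r=e^{-\beta}r$. The barred functions have the Einstein central data. Their equations (\ref{tov}) contain $m,\alpha,\beta$ only through
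$$\nu=m^2(1,\,e^{-2\alpha},\,e^{2\beta}),$$
which enters $\rho_g$ and $p_g$ linearly. For $j=W\dot r/r=k^{-1/2}$, the last equation of (\ref{tov}) reads
\begin{equation}\label{ric}
W\dot j=2-j^2-\Big(\dot W+\frac{W\dot N}N\Big)j,\qquad
\frac{d\ln w}{d\ln W}=1-\frac j{\dot W}.
\end{equation}

We treat the centre as in \cite{rs}. Put $\chi=W^2$ and
$$Z=\Big(\frac\mu{W^3},\ \frac1\chi\ln\frac N{N(0)},\ \frac1\chi\ln\frac{w(0)}w,\ \frac{j-1}\chi\Big).$$
Condition 2 makes $Z$ bounded near $\chi=0$. Equations (\ref{tov}) and (\ref{ric}) take the form
$$2\chi Z_\chi+AZ=Z_0(\nu)+\chi\,\Psi(\chi,Z,\nu),$$
with smooth $Z_0,\Psi$ and a constant matrix $A$ whose eigenvalues are $3,2,2,5$. Bounded solutions are the fixed points of
$$Z(\chi)=\frac12\int_0^1t^{A/2-1}\big[Z_0+t\chi\,\Psi(t\chi,Z(t\chi),\nu)\big]dt .$$
For small $\chi$ there is exactly one, and it is smooth in $(\chi,\nu)$. The metric is then smooth at the centre in Galilean coordinates.

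In the rest of the Einstein star $dh/dW<0$, so for small $\nu$ we may use $h$ as the independent variable, as in \cite{lindblom}. The right sides are then piecewise continuous in $h$, and smooth in the unknowns and in $\nu$. Hence for small $\nu$ the solution reaches the surface and continues to any fixed radius. It is $C^{1,1}$, and its barred coefficients differ from the Einstein ones by $O(|\nu|)$. Outside the star $\bar z(\bar r;\nu)$ is smooth in both arguments, $\bar z(\cdot\,;0)=z_E$, and
\begin{equation}\label{shift}
z(r)=\bar z(e^{-\beta}r;\nu)+(\ell,0,0),\qquad \ell=(-\alpha-3\beta,\ \alpha-\beta).
\end{equation}
We use $\ell\in\mathbb R^2$ in place of $(\alpha,\beta)$.

\emph{Matching.} Fix $\Lambda\ge1$ and then a large radius $R$. Apply Lemma \ref{ext} with $R$ as the unit of length, and let $\Phi_m(\zeta)$ be the value of $(u,v)$ at $R$. The internal solution continues as the solution of Lemma \ref{ext} exactly when
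\begin{equation}\label{fix}
\ell={\cal T}_m(\ell):=\Phi_m(D\bar u,D\bar v)-(\bar u,\bar v),
\end{equation}
where the barred quantities are evaluated at $(e^{-\beta}R;\nu)$. On the disc $|\ell|\le\Lambda$, (\ref{einst}) gives
$$|\bar z|+|\partial_\ell\bar z|\le K_\Lambda/R+K_{\Lambda,R}\,m^2 .$$
Since $\Phi_m(0)=0$ and $\Phi_m$ has an absolute Lipschitz constant, ${\cal T}_m$ is a contraction of the disc for large $R$ and all small $m$. Its fixed point gives a solution satisfying conditions 1 and 2.

The Einstein star shows that ${\cal T}_0(0)=0$. Then ${\cal T}_m(0)=O(m)$ by (\ref{cont}), so the fixed point is $O(m)$. Property 1 follows on $r\le R$ from $\alpha,\beta=O(m)$ and $\nu=O(m^2)$. On $r\ge R$ it follows from (\ref{cont}) and the Lipschitz dependence on $\zeta$. The areal radius and $p(W)$ depend on $\nu$ alone.

Comparing (\ref{err}) with (\ref{einst}) gives
$$|Ce^{-mr}-r_g|\le K(1/r+mr),$$
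and we take $r=m^{-1/2}$. Together with (\ref{B}), where $b=O(1)$, this proves property 2. Property 3 follows from Theorem \ref{cone} and (\ref{signs}).

\emph{Uniqueness.} Let $p\le\rho$, and consider any solution with the given matter that satisfies conditions 1 and 2. By Theorem \ref{cone}, $U\le V$. By (\ref{lapse}) and the maximum principle, $N\le1$.

We also have $w\ge1$. To see this, apply (\ref{boch}) to $\xi=(0,\vec n)$ with $|\vec n|=1$, and put $\varphi=-f$. The metric is static, so $H_{0i}=0$ and $H_{\mu\nu}H^{\mu\nu}\ge0$. Since $-\gamma(X,X)\ge\xi(X)^2=\varphi^2$, we obtain
$$-\tfrac12g^{ij}\partial_i\partial_j\varphi\ge4\pi(\rho-p)\varphi+\tfrac12m^2\varphi(\varphi-1).$$
As $\varphi\to1$ at infinity, the maximum principle gives $\varphi\le1$. Taking $\vec n$ tangent to the sphere gives $w\ge1$. It now follows from (\ref{eff}) that
\begin{equation}\label{neg}
\rho_g\le0,\qquad \rho_g+p_g\le0 .
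\end{equation}

Suppose that $U(0)\ge K_0m^2$. Since $w(0)\ge1$, we have $|\nu|\le K(m^2+1/K_0)$. Fix $W_*\ge100M$ outside the Einstein star. For large $K_0$ and small $m$, the barred solution is close to the Einstein one up to $W_*$. At $W_*$ we are thus in vacuum, $\dot W>0$, $j$ is bounded, $\mu\le2M$, and $F:=W^2\dot N\le2M$ (here $N\le1$ is used). On $W\ge W_*$ we argue as follows.

By (\ref{tov}) and (\ref{neg}), $\mu$ does not increase, so $\dot W$ stays positive. By (\ref{lapse}), $F$ does not increase either. Both $\mu$ and $F$ tend to zero by Lemma \ref{asym}(a). Hence $0\le\mu\le2M$ and $0\le F\le2M$. Next,
$$\frac{d}{dW}\ln\frac N{\dot W}=\frac{4\pi W(\rho_g+p_g)}{\dot W^2}\le0,$$
and $N/\dot W\to1$, so
$$1-4M/W\le\dot W^2\le U\le1 .$$
The first equation of (\ref{ric}) becomes
$$\dot W\,\frac{d(j-1)}{d\ln W}=-(j+2-\theta)(j-1)+\theta,\qquad \theta=1-\dot W-\frac F{NW}.$$
Here $|\theta|\le4M/W$ and $(j+2-\theta)/\dot W>3/2$. Therefore $|j-1|\le K/W$. Integrating the second equation of (\ref{ric}) from infinity gives $\ln w\le K/W$. Since $k=j^{-2}$ and $q=\dot W/j$, we conclude that
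$$|z|\le K/r\qquad\mbox{for } W\ge W_*,$$
with $K$ independent of the solution and of $m$.

At $W=W_*$ this bound and (\ref{shift}) give $|\ell|\le\Lambda$ for a fixed $\Lambda$. Use this $\Lambda$ in the matching step, and take $R\ge W_*$ large. By Lemma \ref{asym}(b), the solution on $r\ge R$ has $\|z\|\le K/R$ in units of $R$. It is therefore the solution of Lemma \ref{ext}, and $\ell$ is the unique fixed point of (\ref{fix}).
\end{proof}

The rate in property 1 is sharp. Indeed, (\ref{err}) gives $U-U_E\sim(1-e^{-1})\,r_gm$ at $r=r_0$.

\begin{proof}[Proof of Theorem \ref{god}]
Fix a small $\tau>0$ and take $R=\tau\sqrt{r_gr_0}$ as the unit of length. Then $\varepsilon:=r_g/R\to0$ and $m=\tau^2\varepsilon$. In Lemma \ref{ext} put $\zeta=-\varepsilon(2c,3d)$, with $(c,d)$ in the unit disc centred at $(1,\sigma/\tau^2)$. By (\ref{ab}) and (\ref{B}),
$$\Big(\frac C\varepsilon,\ \frac B\varepsilon+\frac{\sigma C^2}{\tau^2\varepsilon^2}\Big)=(c,d)+O\Big(\varepsilon\ln\frac1\varepsilon\Big),$$
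and the left side is continuous in $(c,d)$. By Brouwer's theorem it takes the value $(1,\sigma/\tau^2)$. At that point $C=\varepsilon$ and $B=0$, so by Lemma \ref{asym}(a) we have the required solution. Moreover $b=\sigma\varepsilon/\tau^2+o(\varepsilon)$.

In the original units, the square brackets in (\ref{signs}) are
$$\varepsilon\Big[2-\frac{\sigma r_gr_0}{r^2}+o(1)\Big]\qquad\mbox{and}\qquad
\varepsilon\Big[-1+\frac{3\sigma r_gr_0}{r^2}+o(1)\Big].$$
This proves statements 2 and 3 on $r\ge R$.

It remains to continue inwards. Put $S=\dot r+2r/W$ and $P=\dot r-r/W$. At $r=R$, (\ref{err}) gives, up to $o(\varepsilon)$,
$$U=1-\varepsilon,\qquad \dot W=1-\tfrac12\varepsilon,\qquad S=3-\tfrac32\varepsilon,\qquad P=\frac{3\sigma\varepsilon}{4\tau^2}.$$
In particular $W^3P=3W_0^3(1+o(1))$ there. We integrate (\ref{tov}), which is regular at $r=0$, towards smaller $W$ for as long as
$$W\ge W_0/2,\qquad 0\le r/W\le2,\qquad \tfrac12\le U,\dot W\le2,\qquad \tfrac12\le\dot r\le20 .$$
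The constants below do not depend on $\tau$, once $r_g/r_0$ is small enough for the given $\tau$.

In this region $\rho_g,p_g=O(m^2)$ and $m^2W^3=o(r_g)$. Hence $\mu=O(r_g)$, and $U-1$, $\dot W-1$ and $d\ln N/d\ln W$ are all $O(r_g/W)=o(1)$. The last equation of (\ref{tov}) then gives
\begin{equation}\label{inner}
\frac{d(r/W)}{d\ln W}=P+O\Big(\frac{r_g}W\Big),\qquad
\frac{d\dot r}{d\ln W}=-2P+O\Big(\frac{r_g}W\Big).
\end{equation}
So $dS/dW=O(r_g/W^2)$ and $d(W^3P)/dW=O(r_gW)$. Since $r_gW^2\le K\tau^2W_0^3$, integration yields $S=3+O(r_g/W)$ and $W^3P=3W_0^3(1+O(\tau^2))$. Consequently
$$\frac rW=1-(1+O(\tau^2))\frac{W_0^3}{W^3},\qquad
\dot r=1+2(1+O(\tau^2))\frac{W_0^3}{W^3}.$$

For small $\tau$ these estimates improve all the assumed inequalities except $r\ge0$. The solution therefore reaches $r=0$. They also show that $U/V=U\dot r^2>1$ on $r\le R$. By (\ref{inner}), $V=\dot r^{-2}$ increases there. At fixed $r/r_g$ we have $r/W\to0$, so $W/W_0=1+O(\tau^2)$ and $\dot r=3+O(\tau^2)$. As $\tau$ is arbitrary, statement 1 follows.
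\end{proof}

We can now return to the estimates of the graviton mass. Take the solar value $r_g=2.95\cdot10^5$~cm and require $r_2$ to be smaller than the perihelion distance of Mercury, $4.6\cdot10^{12}$~cm. Theorem \ref{god} then gives $m_g>2.7\cdot10^{-58}$~g. This agrees with the value $3\cdot10^{-58}$~g obtained in \cite{godizov} from the numerical data. However, both lower bounds of that paper rest on the choice $B=0$, and neither applies to a real body.
\begin{enumerate}
\item By Theorem \ref{cone}, a region with $U>V$ cannot occur around a regular static source that obeys the null energy condition, whatever the value of $m_g$. The solution with $B=0$ is not the external field of any such body lying inside the crossover radius.
\item By Theorem \ref{star}, a star generates the amplitude $B\approx-\sigma r_g^2r_0$. This changes the Yukawa amplitude of $U$ only by a relative amount of order $r_g/r_0$. Yet it cancels the large term $\sigma C^2r_0$ in (\ref{B}), which is the cause of both $r_1$ and $r_2$. The field of the star approaches the Einstein field uniformly as $m_g\to0$.
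\end{enumerate}
Thus the static problem gives no lower bound on $m_g$ of this kind and no conflict with the cosmological upper bound \cite{logunov}. The uniqueness statement does not cover hypothetical stars with $U(0)<K_0m^2$, whose central redshift would diverge at least as fast as $r_0$. Stability, ergoregions and time-dependent fields have not been considered.

\end{document}
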